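\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsfonts, amsmath}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}

\begin{document}

\title[An elementary proof of the Universality Theorem]{Metric knots in $\R^4$: an elementary proof of the Universality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Universality Theorem of Birbrair, Brandenbursky and Gabrielov encodes every knot in the ambient Lipschitz geometry of a one-bridge surface germ in $\R^4$ whose link is unknotted and whose outer Lipschitz type is fixed. We give a short self-contained proof. The germ is defined by one formula, from two translates of a polygonal arc. The knot is recovered by differentiating an ambient equivalence along rays. The theorems of Sampaio and Valette are not needed, and neither are smooth semialgebraic models of knots.
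\end{abstract}
\maketitle

\section{Introduction}

We consider two ways to compare semialgebraic surface germs at the origin of $\R^4$. An outer equivalence is a bi-Lipschitz map between the germs themselves, while an ambient equivalence is required to be a bi-Lipschitz map of the surrounding space. Birbrair and Gabrielov \cite{BG1} found germs that are outer equivalent and have the same embedded topology, but are not ambient equivalent. The Universality Theorem of Birbrair, Brandenbursky and Gabrielov \cite[Theorem 3.1]{BBG} shows how large the difference is. It assigns to each knot $K$ a one-bridge surface germ $X_K$ with three properties:\newline
1. $X_K$ meets small spheres about the origin in unknotted circles;\newline
2. The outer bi-Lipschitz type of $X_K$ does not depend on $K$;\newline
3. The ambient semialgebraic bi-Lipschitz type of $X_K$ determines $K$ up to isotopy.

The proof in \cite{BBG} (see also \cite[Theorem 3.5]{BG2}) starts from a smooth semialgebraic band along $K$ in $S^3$, and inserts a bridge into the cone over the band by means of a chart. Property 3 is deduced from Sampaio's theorem \cite{S} on the bi-Lipschitz invariance of tangent cones. That theorem gives a map of $\R^4$, and one still has to descend to the sphere $S^3$ containing the knots. The tool quoted in \cite{BBG} for passing to spheres is Valette's theorem \cite{V2}, which replaces a semialgebraic bi-Lipschitz map by one preserving the distance to the origin. It rests on Lipschitz triangulations and the bi-Lipschitz version of Hardt's theorem \cite{V1}. A later universality theorem of Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} concerns normally embedded H\"older triangles. Their links are arcs, so it is a different statement.

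In this paper we prove the full Universality Theorem (Theorem \ref{universality} below) without any of these results. There are two simplifications.

First, we take for $K$ a polygon in an affine hyperplane. Then $X_K$ is the union of the standard bridge and the cones over two translates of an arc of $K$. No smoothing, framing or chart is involved. Both maps required by the definition of a one-bridge germ are the identity, and the outer equivalences are piecewise linear.

Second, we never need a map that preserves spheres, because a map that preserves rays already acts on $S^3$. If $H$ is a semialgebraic ambient equivalence, then $\lim_{r\to0^+}H(rp)/r$ is such a map. The limit exists because a bounded semialgebraic function of one variable has one-sided limits. This fact replaces both Sampaio's and Valette's theorems.

The geometric idea, an unknot that degenerates to two copies of $K$ with one common point, is taken from \cite{BBG}. The limit map is also known: see Bernig and Lytchak \cite{BL}, and Koike and Paunescu \cite[Theorem 2.25]{KP} for its action on the sphere. Sampaio \cite{S} uses the same rescaling along a subsequence. We prove in a few lines the properties of this map that we need. Our contribution is the polygonal construction and the reduction of the whole theorem to these elementary steps.

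Section \ref{definitions} contains the definitions and a standard lemma on polyhedra. The theorem is proved in Section \ref{knots}. As in \cite{BBG}, knots are tame and ambient equivalences preserve orientation.

\section{Definitions and Notations}\label{definitions}

The coordinates in $\R^4$ are $(x,y,z,t)$. The central projection $(x,y,z,t)\mapsto(x,y,z)/t$ identifies the half $\{t>0\}$ of any sphere about the origin with $\R^3$. In this way we regard subsets of $\R^3$ as subsets of $S^3$. The \emph{straight cone} over $P\subset\R^3$ is
$$C(P)=\{(tp,t): p\in P,\ 0\le t\le1\}.$$

\begin{definition}
Two germs $X$ and $Y$ at the origin of $\R^4$ are \emph{outer bi-Lipschitz equivalent} if some homeomorphism $(X,0)\to(Y,0)$ is bi-Lipschitz for the Euclidean distance. They are \emph{ambient semialgebraic bi-Lipschitz equivalent} if $H(X)=Y$ for some germ $H:(\R^4,0)\to(\R^4,0)$ of an orientation preserving semialgebraic bi-Lipschitz homeomorphism. The \emph{link at the origin} of $X$ is its intersection with a small sphere about the origin. A set is \emph{normally embedded} if any two of its points $p,q$ are joined in it by a path of length at most $c\|p-q\|$, with $c$ independent of $p$ and $q$.
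\end{definition}

\begin{definition}[see \cite{BBG}]\label{bridge}
Let $Q=[-1,1]^2\times\{0\}\subset\R^3$ and $Z=C(Q)$. For rational $1<\beta_1\le\beta_2$, the \emph{$(\beta_1,\beta_2)$-bridge} is the subset of $Z$ whose section at height $t$ consists of the broken line with the vertices
$$(x,y)=(-t,t),\ (-t^{\beta_1},t^{\beta_2}),\ (t^{\beta_1},t^{\beta_2}),\ (t,t)$$
and its image under $y\mapsto-y$. We use the $(2,2)$-bridge
\begin{equation}\label{B}
B=\{(x,y,0,t): |x|\le t\le1,\ |y|=\max(|x|,t^2)\}.
\end{equation}
\end{definition}

\begin{definition}[see \cite{BBG}]\label{one-bridge}
A semialgebraic surface germ $X\subset\R^4$ whose link at the origin is a circle is a \emph{one-bridge germ} if there is a semialgebraic bi-Lipschitz $C^1$ embedding $\Theta:Z\to\R^4$ such that:\newline
1. $X\cap\Theta(Z)$ is the image of a bridge under $\Theta$;\newline
2. $X\cup\Theta(Z)$ is normally embedded, and some semialgebraic bi-Lipschitz homeomorphism of $\R^4$ takes it to a straight cone.
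\end{definition}

We use three basic facts about knots (see \cite[Chapter 1]{BZ}, and \cite{F} for the last one). A polygon keeps its knot type when its vertices move continuously and it stays embedded. A knot bounding an embedded tame disk, for example a semialgebraic one, is trivial. Two knots related by an orientation preserving homeomorphism of $S^3$ are isotopic.

The following lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{PL}
{\rm(a)} A piecewise linear homeomorphism between compact polyhedra is bi-Lipschitz.\newline
{\rm(b)} The cone $C(P)$ over a compact polyhedron $P\subset\R^3$ is normally embedded.
\end{lemma}

\begin{proof}
(a) Triangulate a cube containing the domain, so that the domain is a subcomplex and the map is affine on its simplices. Send the remaining vertices to $0$ and extend affinely. The extension is piecewise linear on a convex set, hence Lipschitz. The same argument applies to the inverse map.

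(b) Triangulate $P$, with vertices $p_1,\dots,p_N$. Send $(p_i,1)$ to the $i$-th basis vector of $\R^N$, and extend linearly to the cone over each simplex. By (a), this is a bi-Lipschitz map of $C(P)$ onto its image $M$. If $a,b\in M$ and $m$ is their coordinatewise minimum, then the segments $[a,m]$ and $[m,b]$ lie in $M$, and each has length at most $\|a-b\|$.
\end{proof}

\section{Metric Knots from Polygons}\label{knots}

\begin{theorem}[Universality Theorem, \cite{BBG}]\label{universality}
There are semialgebraic one-bridge surface germs $X_K\subset\R^4$, indexed by the knots $K\subset S^3$, with the following properties:\newline
$1)$ Every $X_K$ has an unknotted link at the origin;\newline
$2)$ Any two germs $X_{K_1}$ and $X_{K_2}$ are outer bi-Lipschitz equivalent;\newline
$3)$ If $X_{K_1}$ and $X_{K_2}$ are ambient semialgebraic bi-Lipschitz equivalent, then $K_1$ is isotopic to $K_2$.
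\end{theorem}

\begin{proof}
Represent $K$ by a polygon in $\R^3$, and choose a vector $e$ that is not in the linear span of the directions of any two consecutive edges. After an orientation preserving affine map, $e=(1,0,0)$ and one edge of $K$ is $I=\{0\}\times[-1,1]\times\{0\}$. Distinct points of $K$ on a line parallel to $e$ belong to disjoint edges, so the distances between such points have a positive lower bound. Stretching $K$ in the $x$-direction, we make this bound greater than $2$. Then
\begin{equation}\label{inj}
(k,u)\mapsto k+ue\quad\text{is injective on }K\times[-1,1].
\end{equation}
Let $A$ be the closure of $K\setminus I$, and define
\begin{equation}\label{XK}
X_K=B\cup C(A+e)\cup C(A-e).
\end{equation}

The map \eqref{inj} takes $I\times[-1,1]$ onto the square $Q$, so the arcs $A\pm e$ meet $Q$ only at its corners. Hence $X_K\cap Z=B$. The union $X_K\cup Z$ is the straight cone over the polyhedron $Q\cup(A+e)\cup(A-e)$, and is normally embedded by Lemma \ref{PL}(b). Thus both conditions of Definition \ref{one-bridge} hold with the identity maps. That the link at the origin is a circle is shown next.

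$1)$ Let $0<\varepsilon<1$. By \eqref{B}, the central projection of $X_K\cap\{\|p\|=\varepsilon\}$ consists of the arcs $A\pm e$ and the points $(u,v,0)$ such that
$$|u|\le1,\qquad |v|=\max\Big(|u|,\ \frac{\varepsilon}{\sqrt{1+u^2+v^2}}\Big).$$
The right side lies in $(0,1]$ and does not increase with $|v|$. So the equation has a unique solution $|v|=f(u)\in(0,1]$, and $f(\pm1)=1$. The function $f$ is semialgebraic, and it is continuous since its graph is compact. Let $\gamma:[0,\ell]\to K$ be an arc length parametrization that starts and ends at the midpoint of $I$. The link is then the boundary of
$$\{\gamma(s)+ue: |u|\le1,\ f(u)\le s\le\ell-f(u)\}.$$
By \eqref{inj}, this set is an embedded semialgebraic disk. Hence the link is a trivial knot.

$2)$ Choose a piecewise linear homeomorphism $\varphi:K_1\to K_2$ that is the identity on $I$. By \eqref{inj}, the formula
$$\big(t(k+ue),\,t\big)\mapsto\big(t(\varphi(k)+ue),\,t\big),\qquad k\in K_1,\ |u|\le1,\ 0\le t\le1,$$
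defines a piecewise linear homeomorphism between compact polyhedra. It is bi-Lipschitz by Lemma \ref{PL}(a). It is the identity on $Z\supset B$ and matches the cones in \eqref{XK}, so it takes $X_{K_1}$ onto $X_{K_2}$.

$3)$ Let $w:K\to[0,1]$ be equal to $|y|$ on $I$ and to $1$ on $A$. By \eqref{inj}, the polygons $\{k+\lambda w(k)e: k\in K\}$ are embedded for all $\lambda\in[-1,1]$. So the polygons $K^+$ and $K^-$ corresponding to $\lambda=\pm1$ are isotopic to $K$. Their only common point is the midpoint of $I$, hence they are the only simple closed curves in $\Gamma_K=K^+\cup K^-$. The set $\Gamma_K$ consists of the arcs $A\pm e$ and the diagonals of $Q$. Therefore $C(\Gamma_K)$ is obtained from $X_K$ by replacing $\max(|x|,t^2)$ with $|x|$ in \eqref{B}. In particular,
\begin{equation}\label{close}
\text{each point $p$ of $X_K$ or of $C(\Gamma_K)$ is within $\|p\|^2$ of the other set.}
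\end{equation}

Let $H$ be an ambient semialgebraic bi-Lipschitz equivalence taking $X_{K_1}$ to $X_{K_2}$, and put $H_r(p)=H(rp)/r$. For fixed $p\in\R^4$, the coordinates of $H_r(p)$ are bounded semialgebraic functions of small $r>0$. They are monotone near $0$, so the limit
$$H_0(p)=\lim_{r\to0^+}H_r(p)$$
exists. All the maps $H_r$ satisfy the same bi-Lipschitz inequalities as $H$. Hence so does $H_0$, and the convergence is uniform on $S^3$. Also $H_0(\mu p)=\mu H_0(p)$ for $\mu\ge0$. Thus $H_0$ takes distinct rays onto distinct rays, and
$$h=H_0/\|H_0\|:S^3\to S^3$$
is continuous and injective. It is homotopic to the maps $H_r/\|H_r\|$ with small $r>0$, which have degree one because $H$ preserves orientation. So $h$ is onto, and is an orientation preserving homeomorphism of $S^3$.

Now let $p\in C(\Gamma_{K_1})$. By \eqref{close}, the point $rp$ is within $O(r^2)$ of $X_{K_1}$. Since $H$ is Lipschitz, $H(rp)$ is within $O(r^2)$ of a point of $X_{K_2}$ of norm $O(r)$. By \eqref{close} again, $H(rp)$ is within $O(r^2)$ of $C(\Gamma_{K_2})$. Dividing by $r$ and letting $r\to0$, we see that $H_0(p)$ lies on a ray through $\Gamma_{K_2}\times\{1\}$. This means that $h(\Gamma_{K_1})\subset\Gamma_{K_2}$. So the simple closed curve $h(K_1^+)$ is either $K_2^+$ or $K_2^-$, and $K_1$ is isotopic to $K_2$.
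\end{proof}

\begin{remark}
Semialgebraicity of $H$ was used only for the existence of $H_0$. Hence property 3) holds for every orientation preserving ambient bi-Lipschitz equivalence that has one-sided directional derivatives at the origin. By the monotonicity theorem, this includes the equivalences definable in any o-minimal structure over $\R$. The polynomially bounded case was anticipated in \cite{BBG}.
\end{remark}

\end{document}
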